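\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Lg}{L}
\DeclareMathOperator{\Ug}{U}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{M}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thma}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The proportion of $p$-elements in a linear group]{On the proportion of $p$-elements in a finite linear group: a short proof, and a correction}
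\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jordan's 1878 theorem on finite complex linear groups has several substitutes in characteristic $p$. One of them, stated by Tracey in 2021, is a sharp lower bound for the proportion of $p$-elements in a subgroup of $\GL_n(q)$, where $q$ is a power of $p$. We give a short proof. Its main step replaces a group of Lie type in characteristic $p$ by a soluble subgroup, so that neither its unipotent classes nor its representations are needed. We also show that the stated bound fails for $q=7$. We prove it for every other $q$, and for $q=7$ whenever $\Ug_4(2)$ is not a composition factor, and we determine the sharp bound for $q=7$ in general.
\end{abstract}

\maketitle

\section{Introduction}
Jordan \cite{Jordan} showed in 1878 that a finite subgroup of $\GL_n(\mathbb{C})$ is abelian up to an index bounded in terms of $n$ alone. In characteristic $p$, unipotent groups and groups of Lie type make this false, and the modular versions due to Brauer and Feit \cite{BF}, Collins \cite{Collins}, and Larsen and Pink \cite{LP} each make an allowance for such groups.

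Tracey \cite{Tracey} proposed a version of a different kind. Both obstructions are rich in $p$-elements (in the Lie type case by a theorem of Steinberg \cite{St68}), and his main theorem is a lower bound for the proportion of $p$-elements in any subgroup of $\GL_n(q)$. The aim of this paper is to simplify his proof, which is the only one we know of, and to correct the statement for one value of $q$. For lower bounds in terms of Sylow numbers instead of dimensions, see \cite{Gheri}.

Throughout, $p$ is a prime and $q$ is a power of $p$. Set $\lambda:=3^{1/2}$ if $p=2$; $\lambda:=20^{1/4}$ if $p=3$; and $\lambda:=(p-1)!^{1/(p-2)}$ if $p\ge5$. Put $h_p(m):=\lambda^{m-1}$. The function in \cite[Theorem 1]{Tracey} is
\[
f(n,q):=\beta^{n/k}h_p(n/k),\quad\text{where}\quad
(k,\beta):=\begin{cases}
(3,\,3(q^3-1)) & \text{if $p=2$;}\\
(4,\,640) & \text{if $q=3$;}\\
(2,\,2(q^2-1)) & \text{if $q\in\{9,27\}$;}\\
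(2,96),\ (2,144),\ (2,600) & \text{if $q=5,7,11$, respectively;}\\
(1,\,q-1) & \text{otherwise.}
\end{cases}
\]

\begin{thma}\label{thm:Main}
Let $G\le\GL_n(q)$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $q\ne7$, or that $\Ug_4(2)$ is not a composition factor of $G$. Then the $p$-elements make up at least $1/f(n,q)$ of $G$. Consequently $|G:O^{p'}(G)|\le f(n,q)$.
\item If $q=7$, then the same conclusions hold for every $G$ with $f^*(n,7):=155520^{n/4}h_7(n/4)$ in place of $f(n,7)$.
\end{enumerate}
\end{thma}

In \cite{Tracey}, part (i) is stated without the proviso, but the proviso cannot be dropped. The group $\Sp_4(3)=2.\Ug_4(2)$ has order prime to $7$, and it has a faithful character of degree $4$ with values in $\mathbb{Q}(\sqrt{-3})$ \cite{Atlas}. As $-3$ is a square modulo $7$, it embeds in $\GL_4(7)$. Adjoining the scalars gives a group $R=3\times\Sp_4(3)$ of order $155520$ whose only $7$-element is the identity, whereas
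\[
f(4,7)=144^2\cdot720^{1/5}<78000.
\]
The same group contradicts the refinements for irreducible and primitive groups in \cite[Theorems 2 and 3]{Tracey}, which we do not pursue here.

Both parts of Theorem \ref{thm:Main} are sharp for infinitely many $n$. For (i), this is shown in \cite{Tracey} by means of iterated wreath products. For (ii), the $7'$-group $R\wr\Sym_6\wr\cdots\wr\Sym_6\le\GL_n(7)$, with $n=4\cdot6^j$, has order $f^*(n,7)$.

We deduce Theorem \ref{thm:Main} with the help of two other results. The first is \cite[Theorem 5]{Tracey}, which we reprove.

\begin{thma}\label{thm:Perm}
The $p$-elements make up at least $1/h_p(n)$ of any subgroup of $\Sym_n$.
\end{thma}

The second is the main new ingredient. Let $\Lie(p)$ be the class of simple groups of the form $O^{p'}(X^F)$, where $X$ is a simple algebraic group of adjoint type in characteristic $p$ and $F$ is a Steinberg endomorphism.

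\begin{thma}\label{thm:Lie}
Every $S\in\Lie(p)$ has an abelian $p'$-subgroup $H$ such that:
\begin{enumerate}[\upshape(i)]
\item every $\Aut(S)$-conjugate of $H$ is an $S$-conjugate of $H$; and
\item for every $p$-element $\alpha\in\Aut(S)$, the $p$-elements make up at least $1/|H|$ of the coset $S\alpha$.
\end{enumerate}
\end{thma}

We keep Tracey's idea of bounding the proportion one composition factor at a time, and simplify the rest in three ways. First, Theorem \ref{thm:Lie} and the Frattini argument dispose of the almost simple groups in defining characteristic without reference to the module. This removes the need for tables of unipotent classes, Shintani descent, and representation theory in defining characteristic. Second, we induct on the function $f$ itself, so that we need only one minimal normal subgroup modulo scalars, and no separate theorem on primitive linear groups. This reduction is standard Clifford theory in the manner of \cite{Asch}; Robinson \cite{Rob} uses a similar one for exponential bounds over $\mathbb{C}$. Third, in most of the remaining cases a single Sylow subgroup already supplies enough $p$-elements.

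The proof still depends on the Classification of Finite Simple Groups, and small groups are handled by comparing numbers taken from published tables. These numbers are displayed in Tables \ref{tab:Perm} and \ref{tab:Simple}. No machine computation with groups is required.

The paper is arranged as follows. Section \ref{sec:count} introduces the invariant on which we induct. Theorems \ref{thm:Perm} and \ref{thm:Lie} are proved in Sections \ref{sec:perm} and \ref{sec:lie}. Section \ref{sec:proj} treats the two other kinds of group at which the induction can stop, and Section \ref{sec:main} contains the induction itself.

\vspace{0.25cm}
\noindent\textbf{Notation}: We write $m_{p'}$ for the $p'$-part of an integer $m$, and $\Mat_n(q)$ for the algebra of $n\times n$ matrices over $\F_q$. Simple groups are named as in \cite{KL}, apart from the alternating groups $\Alt_n$. The Tits group is counted as sporadic.

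\section{Counting $p$-elements by composition factors}\label{sec:count}
In this section we set up a variant of the invariant $M_p$ of \cite[Section 2]{Tracey}. Ours counts all the $p$-elements of a coset, and not just one conjugacy class.

Let $S$ be a nonabelian simple group. A \emph{$p$-coset} of $S$ is a coset $S\alpha$, with $\alpha$ a $p$-element of $\Aut(S)$. Define $\mu(S)$ so that $1/\mu(S)$ is the least proportion of $p$-elements in a $p$-coset. If $S$ has prime order, set $\mu(S):=|S|_{p'}$. For any finite group $G$, let $\mu(G)$ be the product of the $\mu(S)$ over the factors $S$ of a composition series. Thus $\mu(G)=\mu(N)\mu(G/N)$ whenever $N\unlhd G$.

\begin{lemma}\label{lem:mu}
Let $G$ be a finite group and $S$ a nonabelian simple group.
\begin{enumerate}[\upshape(i)]
\item The $p$-elements make up at least $1/\mu(G)$ of $G$.
\item $\mu(G)\le|G|_{p'}$, with equality if $G$ is soluble.
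\item If every $p$-coset of $S$ contains a $p$-element $x$ with $|C_S(x)|\le a$, then $\mu(S)\le a$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Sylow $p$-subgroup of $S\langle\alpha\rangle$ meets the $p$-coset $S\alpha$ in $|S|/|S|_{p'}$ elements, which gives (ii). Counting the $S$-conjugates of $x$ gives (iii).

For (i), let $N$ be a minimal normal subgroup of $G$. Every $p$-element of $G/N$ is the image of a $p$-element $g$ of $G$. By induction, it suffices to show that for uniformly random $x\in N$, the element $xg$ is a $p$-element with probability at least $1/\mu(N)$. This is clear if $N$ is a $p$-group or a $p'$-group. So let $N=S^t$, with $S$ nonabelian simple.

From each cycle of $g$ on the simple factors choose one factor $S_i$, and let $k_i$ be the length of the cycle, a power of $p$. The $p'$-part of $xg$ lies in $N$ and commutes with $xg$, so it is trivial if and only if it centralizes each chosen $S_i$. Hence $xg$ is a $p$-element if and only if each $(xg)^{k_i}$ induces a $p$-element of $\Aut(S_i)$. Now
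\[
(xg)^{k_i}=x\cdot gxg^{-1}\cdots g^{k_i-1}xg^{1-k_i}\cdot g^{k_i},
\]
and the $S_i$-coordinates of the first $k_i$ terms come from the $k_i$ different coordinates of $x$ in the cycle. So the induced automorphisms are independent, and each is uniformly distributed on a $p$-coset. The probability is therefore at least $\mu(S)^{-t}$.
\end{proof}

\section{The proof of Theorem \ref{thm:Perm}}\label{sec:perm}
Here we follow the outline of \cite[Section 6]{Tracey}, including the use of base $p$ expansions and of Mar\'oti's theorem. Lemma \ref{lem:mu}(ii) takes the place of the computations there. Since $a!^{1/(a-1)}$ increases with $a$, the number $\lambda$ increases with $p$, and $a!\le\lambda^{a-1}$ for $1\le a<p$.

\begin{lemma}\label{lem:alt}
If $n\ge5$, then $\mu(\Alt_n)\le\mu(\Sym_n)\le\lambda^{n-1}$.
\end{lemma}
\begin{proof}
Let $p$ be odd. The only $p$-coset of $\Alt_n$ is $\Alt_n$ itself, so $\mu(\Sym_n)$ equals $n!$ divided by the number of $p$-elements of $\Sym_n$. Write $n=\sum a_ip^i$ in base $p$, and let $x$ have $a_i$ cycles of length $p^i$. As $\lambda>2$, we have $p^i\le\lambda^{p^i-1}$, and so
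\[
\mu(\Sym_n)\le|C_{\Sym_n}(x)|=\prod_{a_i\ne0}a_i!\,p^{ia_i}\le\prod_{a_i\ne0}\lambda^{a_ip^i-1}\le\lambda^{n-1}.
\]

Let $p=2$, and choose $y\in\Sym_{n-2}$ whose cycle lengths are distinct powers of $2$. The product of these lengths is at most $2^{(n-2)/2}$. With $\tau:=(n-1,n)$, the elements $y$ and $y\tau$ have opposite signs. Their centralizers in $\Sym_n$ contain $\tau$ and have order at most $6\cdot2^{(n-2)/2}$. So their centralizers in $\Alt_n$ have order at most $3\cdot2^{(n-2)/2}\le3^{(n-1)/2}$. For $n=6$ there are two further $2$-cosets. Each contains an element of order $8$, whose centralizer in $\Alt_6$ has order $4$. Now apply Lemma \ref{lem:mu}(iii).
\end{proof}

We quote two facts about a primitive group $G\le\Sym_n$ which does not contain $\Alt_n$.
\begin{enumerate}[(a)]
\item By \cite[Theorem 1.1]{Maroti}, if $n>24$ then either $|G|<n^{1+\log_2n}$, or $\Alt_m^r\le G\le\Sym_m\wr\Sym_r$ in the product action on $r$-tuples of $j$-subsets, with $n=\binom mj^r$.
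\item By the list of primitive groups of degree at most $50$ \cite{BL}, if $n\le50$ and $|G|>3^{(n-1)/2}$, then $n$ appears in Table \ref{tab:Perm} and $|G|$ divides $N(n)$.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{c|l||c|l||c|l}
$n$ & $N(n)$ & $n$ & $N(n)$ & $n$ & $N(n)$\\ \hline
$5$ & $2^2\cdot5$ & $11$ & $2^4\cdot3^2\cdot55$ & $17$ & $2^6\cdot3\cdot85$\\
$6$ & $2^3\cdot3\cdot5$ & $12$ & $2^6\cdot3^3\cdot55$ & $21$ & $2^7\cdot3^3\cdot35$\\
$7$ & $2^3\cdot3\cdot7$ & $13$ & $2^4\cdot3^3\cdot13$ & $22$ & $2^8\cdot3^2\cdot385$\\
$8$ & $2^6\cdot3\cdot7$ & $14$ & $2^3\cdot3\cdot91$ & $23$ & $2^7\cdot3^2\cdot8855$\\
$9$ & $2^4\cdot3^3\cdot7$ & $15$ & $2^6\cdot3^2\cdot35$ & $24$ & $2^{10}\cdot3^3\cdot8855$\\
$10$ & $2^5\cdot3^2\cdot5$ & $16$ & $2^{10}\cdot3^2\cdot35$ & $32$ & $2^{15}\cdot3^2\cdot1085$\\ \hline
\end{tabular}
\smallskip
\caption{Large primitive groups of small degree.}\label{tab:Perm}
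\end{table}

\begin{proof}[Proof of Theorem \ref{thm:Perm}]
We show by induction on $n$ that
\begin{equation}\label{eq:perm}
\mu(G)\le\lambda^{n-1}\quad\text{for all }G\le\Sym_n.
\end{equation}
If $n\le4$, then $(n!)_{p'}\le\lambda^{n-1}$. If $G$ has an orbit of length $m<n$, then $\mu(G)\le\lambda^{m-1}\lambda^{n-m-1}$. If $G$ preserves a partition into $t$ blocks of size $m$, with $1<m<n$, then $G$ has a subnormal series with one factor in $\Sym_t$ and $t$ factors in $\Sym_m$. Hence $\mu(G)\le\lambda^{t-1}\lambda^{t(m-1)}=\lambda^{n-1}$. By Lemma \ref{lem:alt}, we may now assume that $G$ is primitive and does not contain $\Alt_n$.

Suppose that $n>50$. In the first case of (a) we have $|G|<n^{1+\log_2n}<3^{(n-1)/2}$. In the second, $G$ acts faithfully on $mr<n$ points, and induction applies.

Suppose that $n\le50$. In Table \ref{tab:Perm} we have $N(n)\le24^{(n-1)/3}$ throughout; $N(n)_{3'}\le20^{(n-1)/4}$ unless $n=8$; and $N(n)_{2'}\le3^{(n-1)/2}$ unless $n\in\{9,11,12\}$. In these degrees the only groups with $|G|_{p'}>\lambda^{n-1}$ are $2^3.\Lg_3(2)$ for $p=3$, and $\Lg_2(8).3$, $M_{11}$ and $M_{12}$ for $p=2$. Lemma \ref{lem:mu}(iii) and the centralizer orders in \cite{Atlas} bound $\mu(G)$ by $8\cdot3$, $8\cdot3$, $8$ and $120$, respectively. Each bound is less than $\lambda^{n-1}$.
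\end{proof}

\section{The proof of Theorem \ref{thm:Lie}}\label{sec:lie}
We shall count the $p$-elements of a coset which normalize just one Borel subgroup, and compare the result with the average order of a maximal torus. For the trivial coset the method is Steinberg's count of regular unipotent elements \cite{St65}, and the averaging over the Weyl group is also his \cite{St68}. An exact count for the coset of a graph automorphism, which we do not need, is given in \cite{LLS}.

Write $S=O^{p'}(X^F)$ with $X$ adjoint, and set $d:=|X^F:S|$, a $p'$-number. Let $B=UT$ be a Borel subgroup of $X$, with unipotent radical $U$ and maximal torus $T$. Let $W$ be the Weyl group, $\Delta$ the set of simple roots, and $\ell:=|\Delta|$. Call an endomorphism of $X$ \emph{standard} if it acts on root elements by $x_{\pm a}(t)\mapsto x_{\pm\rho(a)}(t^{q_a})$ for $a\in\Delta$, where $\rho$ is a permutation of $\Delta$ and the $q_a\ge1$ are powers of $p$. We use the following facts.
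\begin{enumerate}[(a)]
\item We may take $F$ to be standard. Then $\Aut(S)=X^F\rtimes\Sigma$, where the soluble group $\Sigma$ of field and graph automorphisms consists of restrictions of standard endomorphisms commuting with $F$. If $S$ is twisted, then $\Sigma$ consists of field automorphisms. The group $X^F/S$ is abelian. See \cite[Sections 2.2 and 2.5]{GLS}.
\item The $X^F$-classes of $F$-stable maximal tori $T_w$ correspond to the $F$-conjugacy classes of elements $w\in W$. We have $|T_w^F|=|\det(F-w)|$, computed on the real cocharacter space $E$ of $T$ \cite[Section 3.3]{Carter}, and $X^F=T_w^FS$ \cite[Proposition 1.23]{DL}.
\item $W$ fixes no nonzero vector of $\bigwedge^iE$ for $i\ge1$ \cite[Theorem 5.1.4]{GP}.
\end{enumerate}

The simple root coordinates give a homomorphism $\pi$ from $U$ onto the additive group of the ring $\ol{\F}_p^{\,\Delta}$, with connected kernel. As $X$ is adjoint, $t\mapsto(a(t))_{a\in\Delta}$ is an isomorphism from $T$ to the unit group of this ring. A standard endomorphism acts on both through the same ring automorphism. Let $A$ be the subring fixed by $F$. Then $T^F\cong A^\times$, and $\pi(U^F)=A$ by Lang's theorem. The ring $A$ is a product of fields, one for each $F$-orbit on $\Delta$, and $\Sigma$ acts faithfully on it. If the $q_a$ are the exponents of $F$, then
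\[
|A|=\prod_{a\in\Delta}q_a=|\det F|.
\]

\begin{lemma}\label{lem:count}
We have $\mu(S)\le|A|/d$.
\end{lemma}
\begin{proof}
Since $p\nmid d$, each $p$-coset is conjugate to $S\alpha$ for some $p$-element $\alpha\in\Sigma$. Let $C$ be the subring of $A$ fixed by $\alpha$. Write $A=\prod A_J$ and $C=\prod C_J$, where $J$ runs over the orbits of $\langle F,\alpha\rangle$ on $\Delta$. Each $C_J$ is a field, and $(1-\alpha)A_J$ has index $|C_J|$ in $A_J$. Hence
\[
Y:=\{u\alpha\ :\ u\in U^F,\ \pi(u)_J\notin(1-\alpha)A_J\text{ for all }J\}
\]
is a set of $p$-elements of $S\alpha$, of size $|U^F|\prod_J(1-1/|C_J|)=|U^F||C^\times|/|C|$.

We claim that $B^F$ is the only point of $X^F/B^F$ fixed by an element $u\alpha\in Y$. By the Bruhat decomposition, any other point has the form $v\dot wB^F$, with $v\in U^F$ and $1\ne w\in W^F$. If it is fixed, then $\alpha(w)=w$ and
\[
v^{-1}u\,\alpha(v)\in U\cap\dot wB\dot w^{-1}.
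\]
The set of $a\in\Delta$ with $w^{-1}a<0$ is nonempty and stable under $F$ and $\alpha$, so it contains an orbit $J$. The $J$-coordinates of $\pi$ vanish on $U\cap\dot wB\dot w^{-1}$. Thus $\pi(u)_J=(1-\alpha)\pi(v)_J$, contrary to the definition of $Y$.

It follows that if $g\in S$ conjugates one element of $Y$ to another, then $g\in B^F$. Reducing modulo $U^F$, we see that the image of $g$ in $T^F$ is fixed by $\alpha$. So the fibres of the map $S\times Y\to S\alpha$, $(g,y)\mapsto gyg^{-1}$, have size at most $|U^F||C^\times|$, and the $p$-elements make up at least $1/|C|$ of $S\alpha$. If $\alpha=1$, then the fibres have size at most $|B^F\cap S|=|U^F||A^\times|/d$, which gives the required proportion $d/|A|$.

It remains to check that $|A:C|\ge d$ when $\alpha\ne1$. This is clear if $d\le2$. Otherwise $X$ has type $A_\ell$ with $\ell\ge2$, type $D_\ell$ with $p$ odd, or type $E_6$. All the $q_a$ are then equal, say to $Q$. The ring $A$ has dimension $\ell$ over its diagonal subfield $\F_Q$, and $d\le\min\{\ell+1,Q+1\}$. If $\alpha$ acts nontrivially on $\F_Q$, then $|A:C|\ge Q^{\ell/2}\ge2^\ell\ge d$, by Galois descent. If not, then $\alpha$ acts on $A$ as a symmetry of order $p$ of the Dynkin diagram. Hence $|A:C|\ge Q^2\ge d$, unless $p=2$ and $X$ has type $A_2$ or $A_3$. In that case $d=3$ and $|A:C|=Q\ge4$, since $d>2$ and $S$ is simple.
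\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
It suffices to find a torus $T_w$ with $|T_w^F|\ge|A|$ whose $X^F$-class is $\Sigma$-invariant. Indeed, since $X^F=T_w^FS$, the group $H:=T_w^F\cap S$ then satisfies (i). It has order at least $|A|/d$, so (ii) follows from Lemma \ref{lem:count}.

If $S$ is untwisted over $\F_Q$ and $-1\in W$, take $w:=-1$, so that $|T_w^F|=(Q+1)^\ell>|A|$. In all other cases $\Sigma$ fixes every class of tori, because field automorphisms act trivially on $W$, and when $-1\notin W$ the graph automorphism acts as conjugation by the longest element. Now
\[
\det(F-w)=\det F\cdot\sum_{i=0}^{\ell}(-1)^i\operatorname{tr}\big(F^{-1}w,\ \textstyle\bigwedge^iE\big).
\]
By (c), the mean of this expression over $w\in W$ is $\det F$. So some $w$ has $|T_w^F|\ge|\det F|=|A|$.
\end{proof}

We use Theorem \ref{thm:Lie} only through the following consequence.

\begin{cor}\label{cor:sol}
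An almost simple group $G$ with socle $S\in\Lie(p)$ has a soluble subgroup $G_1$ with $\mu(G_1)\ge\mu(G)$.
\end{cor}
\begin{proof}
With $H$ as in Theorem \ref{thm:Lie}, the Frattini argument gives $G=SN_G(H)$. Choose $K\le N_G(H)$ minimal subject to $G=SK$. Then $K\cap S\le\Frat(K)$, and $G/S$ is soluble, so $G_1:=HK$ is soluble. Hence $\mu(G_1)=|G_1|_{p'}\ge|H|\,|G:S|_{p'}\ge\mu(G)$.
\end{proof}

\section{Upper bounds on $\mu(G)$ for two classes of projective linear groups}\label{sec:proj}
The induction in Section \ref{sec:main} ends either at a group covered by Corollary \ref{cor:sol}, or at one of the groups treated in this section. We first collect the numerical facts that we need. Set $c=c(q):=(\beta\lambda)^{1/k}$, so that
\[
f(n,q)=c^n/\lambda,\qquad\text{and put}\qquad g(n,q):=f(n,q)/(q-1).
\]

\begin{lemma}\label{lem:num}
The following hold.
\begin{enumerate}[\upshape(i)]
\item $c\ge\max\{(q-1)\lambda,\ \lambda^2,\ 1.65q\}$, and hence $g(n,q)\ge c^{n-1}$. If $q$ is not prime, then $c\le q\lambda$.
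\item If $d\ge2$ and $(p,d)\ne(2,2)$, then $d(q^d-1)\le f(d,q)$.
\item If $n\ge2$, then
\[
g(n,q)\ge\gamma(n,q):=\begin{cases}
6.3\cdot3.3^{n-2} & \text{if $q=2$;}\\
8.6\cdot6^{n-2} & \text{if $q>2$ and $p\le3$;}\\
24\cdot16^{n-2} & \text{if $q=5$;}\\
24\cdot23^{n-2} & \text{if $q=7$;}\\
60\cdot56^{n-2} & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g(n,q)=g(2,q)c^{n-2}$, and the following values (decimals are truncated).
\[
\begin{array}{c|cccccccc}
q & 2 & 3 & 4 & 5 & 7 & 9 & 11 & 27\\ \hline
\lambda & 1.732 & 2.114 & 1.732 & 2.884 & 3.727 & 2.114 & 5.356 & 2.114\\
c & 3.313 & 6.065 & 6.891 & 16.64 & 23.16 & 18.39 & 56.69 & 55.48\\
g(2,q) & 6.33 & 8.69 & 9.14 & 24 & 24 & 20 & 60 & 56
\end{array}
\]
For the other even $q$ we have $c=\lambda(q^3-1)^{1/3}>13$. For the other odd $q$ we have $c=g(2,q)=(q-1)\lambda>60$, where either $q\ge81$ and $\lambda>2.1$, or $q\ge13$ and $\lambda>2.8$. Parts (i) and (iii) follow, as does the inequality $2(q+1)\le g(2,q)$ for odd $q$. The latter is (ii) for $d=2$. If $p=2$ and $d=3$, then (ii) is an equality. From these starting points, increasing $d$ by one multiplies the left side of (ii) by at most $\frac32\cdot\frac{13}{12}q<1.65q$, and the right side by $c$.
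\end{proof}

The first class of groups arises from normalizers of extraspecial groups.

\begin{prop}\label{prop:extra}
Let $n=r^m>1$, where $r$ is a prime dividing $q-1$. Let $G$ have shape $r^{2m}.L$, where $L\le\Sp_{2m}(r)$, and where $L\le\mathrm{O}^\pm_{2m}(2)$ if $q=3$. Then $\mu(G)\le g(n,q)$.
\end{prop}
\begin{proof}
We have $q\ge3$, and $|G|$ divides $n^2|\Sp_{2m}(r)|<n^{2m+3}$. Now $n^{2m+3}\le6^{n-1}\le\gamma(n,q)$ unless $n=2,3,4,5,8,9$ or $16$. For these $n$, the values of $n^2|\Sp_{2m}(r)|$ are
\[
24,\quad 216,\quad 11520,\quad 3000,\quad 2^{15}\cdot3^4\cdot35,\quad 2^7\cdot3^8\cdot5,\quad 2^{24}\cdot3^5\cdot2975.
\]
As $p\ne r$, their $p'$-parts are at most $\gamma(n,q)$ unless $p=3$ and $n\in\{4,8\}$. In those two cases the $3'$-parts are below $14^{n-1}$, which suffices for $q\ge9$ by Lemma \ref{lem:num}(i).

So let $q=3$. If $n=8$, then $|\mathrm{O}_6^\pm(2)|_{3'}\le4480$, and $64\cdot4480<\gamma(8,3)$. If $n=4$, then either $|L|$ divides $|\mathrm{O}_4^+(2)|=72$, or $L\le\mathrm{O}_4^-(2)\cong\Sym_5$. Using \eqref{eq:perm} in the second case, we get $\mu(G)\le16\cdot20=g(4,3)$.
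\end{proof}

The second class consists of the almost simple groups with socle $S\notin\Lie(p)$. If such an $S$ embeds in $\PGL_n(q)$, then $n\ge e(S)$, where $e(S)$ is as follows. For the groups in Table \ref{tab:Simple}, it is given there; see \cite[Section 5.3]{KL} and \cite{HM}. For the groups outside the table, we take these values.
\begin{enumerate}[(a)]
\item For $m\ge9$, $e(\Alt_m)=m-2$ \cite[Proposition 5.3.7]{KL}. We regard $\Alt_8$ as $\Lg_4(2)$.
\item For $HS$, $McL$, ${}^2F_4(2)'$, $Ru$, $O'N$ and $He$, $e(S)=20,21,26,28,45$ and $50$. For the other sporadic groups, $e(S)=111$ \cite{HM,Jansen}.
\item For ${}^2B_2(8)$, $G_2(3)$, $G_2(4)$, $\Omega_7(3)$ and $F_4(2)$, $e(S)=8,14,12,27$ and $44$. For the other groups of Lie type, we use the bounds of Landazuri and Seitz (\cite{LS}, \cite[Theorem 5.3.9]{KL}) in the slightly weakened form below.
\end{enumerate}
{\small
\[
\begin{array}{l|l||l|l}
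S & e(S) & S & e(S)\\ \hline
\Lg_2(r) & (r-1)/(2,r-1) & {}^2B_2(r) & (r-1)\sqrt{r/2}\\
\Lg_m(r),\ m\ge3 & r^{m-1}-1 & {}^2G_2(r) & r(r-1)\\
\Ug_m(r),\ m\ge3 & (r^m-r)/(r+1) & G_2(r) & r(r^2-1)\\
\PSp_{2m}(r),\ m\ge2,\ r\text{ odd} & (r^m-1)/2 & {}^3D_4(r) & r^3(r^2-1)\\
\Sp_{2m}(r),\ m\ge2,\ r\text{ even} & r^{m-1}(r^{m-1}-1)(r-1)/2 & {}^2F_4(r) & r^4(r-1)\\
\Omega_{2m+1}(r),\ m\ge3,\ r\text{ odd} & r^{m-1}(r^{m-1}-1) & F_4(r),\ E_6^\pm(r) & r^6(r^2-1)\\
\mathrm{P}\Omega^\pm_{2m}(r),\ m\ge4 & (r^{m-1}+1)(r^{m-2}-1) & E_7(r),\ E_8(r) & r^6(r^2-1)
\end{array}
\]}

The last three columns of Table \ref{tab:Simple} are read from the centralizer orders in \cite{Atlas}. An entry $a\cdot b$ means that every $p$-coset of $S$ contains a $p$-element $x$ with $|C_S(x)|\le a$, and that $b=|\Out(S)|_{p'}$. We omit $b$ when it is $1$. A dash means that $S\in\Lie(p)$, and a blank that no entry is needed.

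\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|c|c|c}
$S$ & $|\Aut(S)|$ & $e(S)$ & $p=2$ & $p=3$ & $p=5$\\ \hline
$\Alt_5$ & $2^3\cdot3\cdot5$ & $2$ & -- & $3\cdot2$ & --\\
$\Alt_6$ & $2^5\cdot3^2\cdot5$ & $3$ & $4$ & -- & \\
$\Alt_7$ & $2^4\cdot3^2\cdot5\cdot7$ & $4$ ($3$ if $p=5$) & $12$ & $9\cdot2$ & $5\cdot2$\\
$\Lg_2(11)$ & $2^3\cdot3\cdot5\cdot11$ & $5$ & & & \\
$\Lg_2(13)$ & $2^3\cdot3\cdot7\cdot13$ & $6$ & & & \\
$\Lg_3(2)$ & $2^4\cdot3\cdot7$ & $3$ & -- & $3\cdot2$ & \\
$\Lg_3(3)$ & $2^5\cdot3^3\cdot13$ & $8$ & & -- & \\
$\Lg_3(4)$ & $2^8\cdot3^3\cdot5\cdot7$ & $6$ ($4$ if $p=3$) & -- & $60\cdot4$ & \\
$\Ug_3(3)$ & $2^6\cdot3^3\cdot7$ & $6$ & & -- & \\
$\Ug_4(2)$ & $2^7\cdot3^4\cdot5$ & $4$ & -- & -- & $5\cdot2$\\
$\Ug_4(3)$ & $2^{10}\cdot3^6\cdot5\cdot7$ & $6$ & $720$ & -- & $5\cdot8$\\
$\Ug_5(2)$ & $2^{11}\cdot3^5\cdot5\cdot11$ & $10$ & -- & & \\
$\PSp_4(5)$ & $2^7\cdot3^2\cdot5^4\cdot13$ & $12$ & & & --\\
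$\Sp_6(2)$ & $2^9\cdot3^4\cdot5\cdot7$ & $7$ & -- & & \\
$\PSp_6(3)$ & $2^{10}\cdot3^9\cdot5\cdot7\cdot13$ & $13$ & $24192$ & -- & \\
$\Omega_8^+(2)$ & $2^{13}\cdot3^6\cdot5^2\cdot7$ & $8$ & -- & $12096\cdot2$ & \\
$M_{11}$ & $2^4\cdot3^2\cdot5\cdot11$ & $5$ & $8$ & & \\
$M_{12}$ & $2^7\cdot3^3\cdot5\cdot11$ & $6$ & $120$ & & \\
$M_{22}$ & $2^8\cdot3^2\cdot5\cdot7\cdot11$ & $6$ & $320$ & $36\cdot2$ & \\
$M_{23}$ & $2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$ & $11$ & & & \\
$M_{24}$ & $2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$ & $11$ & & & \\
$J_1$ & $2^3\cdot3\cdot5\cdot7\cdot11\cdot19$ & $7$ & $120$ & & \\
$J_2$ & $2^8\cdot3^3\cdot5^2\cdot7$ & $6$ & $336$ & $36\cdot2$ & \\
$J_3$ & $2^8\cdot3^5\cdot5\cdot17\cdot19$ & $9$ & $2448$ & & \\
$Suz$ & $2^{14}\cdot3^7\cdot5^2\cdot7\cdot11\cdot13$ & $12$ & $190080$ & & \\
$Co_3$ & $2^{10}\cdot3^7\cdot5^3\cdot7\cdot11\cdot23$ & $22$ & & & \\
$Co_2$ & $2^{18}\cdot3^6\cdot5^3\cdot7\cdot11\cdot23$ & $22$ & & & \\
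$Co_1$ & $2^{21}\cdot3^9\cdot5^4\cdot7^2\cdot11\cdot13\cdot23$ & $24$ & $389283840$ & & \\
$Fi_{22}$ & $2^{18}\cdot3^9\cdot5^2\cdot7\cdot11\cdot13$ & $27$ & & & \\ \hline
\end{tabular}
\smallskip
\caption{Simple groups with a projective representation of small degree.}\label{tab:Simple}
\end{table}

\begin{prop}\label{prop:cross}
Let $G\le\PGL_n(q)$ be almost simple, with socle $S\notin\Lie(p)$. Then either $\mu(G)\le g(n,q)$, or $(n,q)=(4,7)$ and $G\cong\Ug_4(2)$.
\end{prop}
\begin{proof}
If $S=\Alt_m$ with $m\ge9$, then $m-1\le2n-2$. So \eqref{eq:perm} and Lemma \ref{lem:num}(i) give $\mu(G)\le\lambda^{2n-2}\le g(n,q)$.

For every other $S$ outside Table \ref{tab:Simple}, we claim that $|\Aut(S)|\le\gamma(e(S),q)$. It is enough to check this for $q=2$, or for $q=3$ if $S\in\Lie(2)$. For the sporadic groups it is immediate from (b); note that $\gamma(111,2)$ exceeds the order of the Monster. If $S$ is of Lie type over $\F_r$, then $|\Aut(S)|<3r^{D+1}$, where $D$ is the dimension of the algebraic group. By (c), this estimate proves the claim except for $\Lg_2(r)$ with $r\in\{17,19,23,25\}$, $\Lg_4(2)$, ${}^2B_2(8)$, $G_2(3)$ and $G_2(4)$. For these eight groups the exact orders suffice: $|\Aut(S)|$ is
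\[
4896,\quad6840,\quad12144,\quad31200,\quad40320,\quad87360,\quad8491392,\quad503193600.
\]

Now let $S$ lie in Table \ref{tab:Simple}. By Lemma \ref{lem:mu}, $\mu(G)$ is at most the entry for $p$ if there is one, and at most $|\Aut(S)|_{p'}$ in any case. Row by row, this gives $\mu(G)\le\gamma(n,q)$, with three exceptions.
\begin{enumerate}[(1)]
\item $S\in\{\Alt_5,\Alt_6\}$, $q=7$ and $n\le3$. This cannot occur, since $5\nmid|\GL_3(7)|$.
\item $S=\Alt_5$, $n=2$, $p\ge7$ and $q>7$. By Dickson's classification of the subgroups of $\PGL_2(q)$, we have $G\not\cong\Sym_5$. So $|G|=60=\gamma(2,q)$.
\item $S=\Ug_4(2)$ and $(n,q)=(4,7)$. Here $p\nmid|S|$, and the two irreducible characters of degree $4$ of $2.S$ are interchanged by the outer automorphism \cite{Atlas}. So $G=S$.\qedhere
\end{enumerate}
\end{proof}

\section{The proof of Theorem \ref{thm:Main}}\label{sec:main}
It remains to carry out the induction. It rests on the fact that $f(n,q)=c^n/\lambda$ increases with $n$ and satisfies
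\begin{equation}\label{eq:f}
f(a,q)f(b,q)\le f(a+b,q)\qquad\text{and}\qquad f(m,q)^t\lambda^{t-1}=f(mt,q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
All $p$-elements of $G$ lie in $O^{p'}(G)$, so by Lemma \ref{lem:mu}(i) it suffices to show that $\mu(G)\le f(n,q)$. We prove the two parts together. In part (ii), read $f^*(n,7)$ for $f(n,7)$. This only increases $c(7)$, so \eqref{eq:f} and the results of Section \ref{sec:proj} remain valid. In part (i), the proviso is inherited at each step, because we apply induction only to groups whose nonabelian composition factors occur in $G$.

Take a counterexample $G\le\GL(V)=\GL_n(q)$ with $n$ minimal, over all powers $q$ of $p$. Let $Z$ be the group of scalars. Since $\mu(G)\le\mu(GZ)$, we may assume that $Z\le G$, and that $|G|$ is minimal subject to this. Then $\mu(G/Z)>g(n,q)$, so $n>1$ and $G\ne Z$ by Lemma \ref{lem:num}(i).

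A subgroup of $H_1\times\cdots\times H_t$ has a normal series whose $i$th factor embeds in $H_i$. Hence, if all $m_i<n$, induction bounds $\mu$ by $\prod f(m_i,q)$ on subgroups of $\prod\GL_{m_i}(q)$. Taking full preimages, it also bounds $\mu$ by $\prod g(m_i,q)$ on subgroups of $\prod\PGL_{m_i}(q)$.

\smallskip
\noindent\emph{Step 1: $G$ is irreducible and primitive.} If $G$ fixes a subspace of dimension $a$, with $0<a<n$, then $G$ maps to $\GL_a(q)\times\GL_{n-a}(q)$ with kernel a $p$-group. So $\mu(G)\le f(a,q)f(n-a,q)$. If $G$ permutes the summands of a decomposition of $V$ into $t>1$ subspaces of dimension $m$, then $\mu(G)\le f(m,q)^t\lambda^{t-1}$ by \eqref{eq:perm}. In both cases \eqref{eq:f} gives a contradiction.

\smallskip
\noindent\emph{Step 2: $G$ normalizes no proper field extension of $\F_q$ in $\Mat_n(q)$.} Suppose that it normalizes one of degree $d>1$, and write $n=dm$. The centralizer $G_0$ of this field in $G$ is a normal subgroup of index dividing $d$, and $G_0\le\GL_m(q^d)$. By induction and Lemma \ref{lem:num}(i),
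\[
\mu(G_0)\le f(m,q^d)\le(\lambda q^d)^m/\lambda.
\]
If $p=d=2$, then $\mu(G)=\mu(G_0)\le c^n/\lambda$, as $c^2\ge\lambda q^2$. Otherwise Lemma \ref{lem:num}(ii) applies. For $m=1$ it gives $|G|\le d(q^d-1)\le f(n,q)$. For $m\ge2$ it gives $c^d\ge\lambda d(q^d-1)\ge\sqrt d\,\lambda q^d$, so that $\mu(G)\le d(\lambda q^d)^m/\lambda\le c^n/\lambda$. Each case is a contradiction.

\smallskip
\noindent\emph{Step 3: a normal subgroup $N$ of $G$ with $Z<N$ spans $\Mat_n(q)$.} By Step 1 and Clifford's theorem, $V$ is a homogeneous $N$-module. So the span of $N$ is a simple algebra. Its centre is $\F_q$ by Step 2, so it is isomorphic to $\Mat_a(q)$ with $a>1$. Its centralizer is isomorphic to $\Mat_b(q)$, where $n=ab$, and the two algebras generate $\Mat_n(q)$. By the Skolem--Noether theorem, conjugation embeds $G/Z$ in $\PGL_a(q)\times\PGL_b(q)$. If $b>1$, then $a+b\le n$ and
\[
\mu(G)\le(q-1)g(a,q)g(b,q)\le f(a,q)f(b,q)\le f(n,q).
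\]
Hence $b=1$.

\smallskip
From now on, let $N/Z$ be a minimal normal subgroup of $G/Z$. By Step 3, $C_G(N)=Z$.

\smallskip
\noindent\emph{Step 4: $N/Z$ is nonabelian.} Suppose that $N/Z$ is an elementary abelian $r$-group. Commutation is a nondegenerate alternating form on $N/Z$ with values in $Z$. So $r$ divides $q-1$, and $|N/Z|=r^{2m}$ for some $m$. Coset representatives for $Z$ in $N$ span $\Mat_n(q)$, and they are eigenvectors for the conjugation action of $N$ with distinct characters. They therefore form a basis, and $n=r^m$.

If $x\in G$ centralizes $N/Z$, then commutation with $x$ is a homomorphism $N/Z\to Z$. By nondegeneracy it agrees with commutation with some element of $N$, so $x\in NC_G(N)=N$. Thus $G/N\le\Sp_{2m}(r)$. If $q=3$, then $|Z|=2$, and $G/N$ also preserves the quadratic form given by squaring. Proposition \ref{prop:extra} now gives $\mu(G/Z)\le g(n,q)$, a contradiction.

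\smallskip
\noindent\emph{Step 5: $G/Z$ is almost simple.} By Step 4, $N=ZL_1\cdots L_t$, where the $L_i$ are commuting quasisimple groups permuted transitively by $G$. The span of $L_i$ is semisimple by Clifford's theorem. Its centre commutes with $N$, and so equals $\F_q$. Hence each span is isomorphic to $\Mat_s(q)$, for some $s\ge2$, and $\Mat_n(q)$ is their tensor product. Thus $n=s^t$, and the kernel of the action of $G/Z$ on $\{L_1,\dots,L_t\}$ embeds in $\PGL_s(q)^t$. If $t>1$, then \eqref{eq:perm} and \eqref{eq:f} give
\[
\mu(G)\le(q-1)g(s,q)^t\lambda^{t-1}\le f(st,q)\le f(n,q).
\]
So $t=1$. An element centralizing $N/Z$ centralizes the perfect group $L_1$, and hence lies in $Z$. This proves the claim.

\smallskip
If $N/Z\in\Lie(p)$, then Corollary \ref{cor:sol} provides a soluble subgroup $G_1/Z$ of $G/Z$ with $\mu(G_1)\ge\mu(G)$, contrary to the minimality of $|G|$. So Proposition \ref{prop:cross} applies, and shows that $(n,q)=(4,7)$ and $G/Z\cong\Ug_4(2)$. This is excluded in part (i). In part (ii), it gives $\mu(G)=6\cdot25920=f^*(4,7)$, so $G$ is not a counterexample.
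\end{proof}

\end{document}
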